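\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Transition Formulas for Radon Transforms]{A Short Proof of the Transition Formulas for Higher-Rank Radon Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher-rank Radon transforms on the Euclidean, elliptic, and hyperbolic spaces differ from one another only by explicit weights, and so do their duals. These transition formulas are the main results of a paper of B.~Rubin. We derive all of them from one comparison of measures, with the exact constants and assuming only that one side exists as a Lebesgue integral. The weights come from the determinant of a diagonal matrix, their exponents from rescaling one row and one column of a matrix, and the constants from the agreement of the three metrics at one point.
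\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be the Euclidean, elliptic, or real hyperbolic space of dimension $n$. Its complete totally geodesic submanifolds of dimension $d$ are called $d$-geodesics. For $0\le j<k\le n-1$, a function $f$ of $j$-geodesics $\tau$ and a function $\varphi$ of $k$-geodesics $\zeta$ have the Radon transforms
\begin{equation}\label{RX}
(R_Xf)(\zeta)=\int_{\tau\subset\zeta}f(\tau)\,d_\zeta\tau,\qquad
(R_X^*\varphi)(\tau)=\int_{\zeta\supset\tau}\varphi(\zeta)\,d_\tau\zeta ,
\end{equation}
taken with the invariant measures specified in Subsection \ref{meas}. Central projection matches the geodesics of the three spaces. A transition formula says what it does to the operators (\ref{RX}).

For $j=0$, such formulas were given by Kurusa \cite{Ku} and by Berenstein, Casadio Tarabusi, and Kurusa \cite{BCK}. For arbitrary $j$, Rubin \cite{Ru04} connected the Euclidean transforms with the elliptic ones, and expressed the Euclidean dual transform through a direct one by a Kelvin-type map. Ishikawa \cite{I} treated the hyperbolic transform of smooth compactly supported functions by group-theoretic methods; see the account in \cite[proof of Theorem 5.2]{Ru21}. The full list for Lebesgue integrals is in \cite[Propositions 2.15, 3.2, Theorems 5.2, 5.3, 6.4]{Ru21}, and that paper singles it out as its main results. The hyperbolic formulas are obtained there from generalized hyperbolic coordinates, a polar decomposition of the invariant measure, and a chain of substitutions. The elliptic and Kelvin-type formulas are quoted from \cite{Ru04}.

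In this paper we prove the whole list by one argument, which needs no coordinates on the spaces of geodesics. In each of the three spaces, a geodesic is a linear subspace of $\R^{n+1}$ carrying a natural Lebesgue measure. Passing from curvature $0$ to curvature $\kappa=\pm1$ multiplies this measure by $(1+\kappa|\tau|^2)^{1/2}$, where $|\tau|$ is the Euclidean distance from the geodesic to the origin. Both measures in (\ref{RX}) can be built from these Lebesgue measures alone, so they change by powers of the same factor.

The construction of a density on a Grassmannian from densities on subspaces is classical. It underlies the $GL$-equivariant form of the Radon transform on compact Grassmannians, due to Gelfand, Graev, and Ro\c{s}u \cite{GGR}, and our exponents appear in the exposition by Alesker, Gourevitch, and Sahi \cite[Section 4]{AGS}. We borrow this idea and prove what we need of it. Determinants of restricted quadratic forms were used to write invariant measures in indefinite signature by Faifman \cite{F} and by Bernig, Faifman, and Solanes \cite{BFS}. The hyperbolic cases $j=0$ and $k=n$ of (\ref{main1}) below also occur in the work of Betken, Hug, and Th\"ale \cite{BHT}. What we add is to apply the construction to all three geometries at once, the flat one included, and to fix the normalizations at a single point. Apart from elementary geometry and measure theory, we use only the uniqueness of invariant measures.

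Section \ref{prel} contains the definitions, and Section \ref{comp} the argument itself. The transition formulas (\ref{HB}), (\ref{AS}), (\ref{HP}), and (\ref{Kel}) are read off in Section \ref{trans}.

\subsubsection*{Notation}
We write $G_{n,d}$ for the Grassmannian of $d$-dimensional linear subspaces of $\R^n$, and $\sigma_d$ for the area of the unit sphere $S^d$, so that $\sigma_0=2$. The indices $\kappa=\pm1$ are shortened to $\pm$.

\section{Geodesics and Invariant Measures. Preliminaries}\label{prel}

\subsection{Geodesics as Linear Subspaces}

Let $V=\R^{n+1}=\R^n\oplus\R e$, where $e=e_{n+1}$. For $\kappa\in\{-1,0,1\}$, put
\[
[x+se,\,y+te]_\kappa=st+\kappa\,x\cdot y,\qquad x,y\in\R^n,
\]
and let $X_\kappa$ be the set of lines $\R z$ with $[z,z]_\kappa>0$. Intersecting these lines with the unit sphere, the hyperplane $\R^n+e$, and the upper unit hyperboloid, we identify $X_+$ with the elliptic space $S^n/\{\pm1\}$, $X_0$ with $\R^n$, and $X_-$ with the hyperbolic space $\Hy^n$. The three hypersurfaces are tangent at $e$, and the three Riemannian metrics agree at the origin $o=\R e$.

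The motion group $G_\kappa$ acts linearly on $V$. Namely, $G_+=O(n+1)$, $G_-=O(n,1)$, and $G_0$ consists of the maps $x+te\mapsto\gamma x+t(a+e)$ with $\gamma\in O(n)$, $a\in\R^n$. It is transitive on orthonormal frames of $X_\kappa$, hence on pairs of geodesics $\tau\subset\zeta$ of given dimensions.

The $d$-geodesics of $X_\kappa$, $0\le d\le n$, are cut out by the $(d+1)$-dimensional subspaces of $V$ that contain a point of $X_\kappa$. We use one letter for a geodesic and its subspace, so the maps $\mu,\pi,\nu$ between the models in \cite{Ru21} become identities. Call $\tau$ \emph{finite} if $\tau\not\subset\R^n$. Then
\begin{equation}\label{tau}
\tau=\xi\oplus\R(u+e),\qquad \xi\in G_{n,d},\quad u\in\xi^\perp\subset\R^n .
\end{equation}
As a geodesic of $X_0$, this is the plane $\xi+u$, and we put $|\tau|=|u|$. Thus all nonzero subspaces are geodesics of $X_+$, the finite ones are the geodesics of $X_0$, and those with $|\tau|<1$ are the geodesics of $X_-$.

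The \emph{weight} of a finite geodesic of $X_\kappa$ is
\[
w_\kappa(\tau)=(1+\kappa|\tau|^2)^{1/2}.
\]
It equals $1$ if $\tau$ passes through $o$, in particular for $\tau=V$. We also put $w_\kappa(\{0\})=1$. If $\theta$ and $r$ are the elliptic and hyperbolic distances from $o$ to $\tau$, then $|\tau|=\tan\theta=\tanh r$, whence
\begin{equation}\label{dict}
w_+=\frac1{\cos\theta},\qquad w_-=\frac1{\cosh r},\qquad
\frac{w_-^2}{w_+^2}=\cos2\theta=\frac1{\cosh 2r}.
\end{equation}

\subsection{The Measures and the Transforms}\label{meas}

On a homogeneous space of a Lie group, any two nonzero invariant Radon measures are proportional \cite[Chapter I, Theorem 1.9]{H}. We refer to this fact as \emph{uniqueness}.

Let $0\le j<k\le n$. For $X=X_\kappa$, the measures in (\ref{RX}) are the following. The measure $d^\kappa_\tau\zeta$ is the probability measure on the $k$-geodesics containing $\tau$ that is invariant under the stabilizer of $\tau$. The measure $d^\kappa_\zeta\tau$ on the $j$-geodesics in $\zeta$ is invariant under the stabilizer of $\zeta$ and normalized by
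\begin{equation}\label{norm}
\int_{\tau\subset\zeta}\Big(\int_\tau h\Big)\,d^\kappa_\zeta\tau=\int_\zeta h ,\qquad h\in C_c(X_\kappa).
\end{equation}
Here $h$ is integrated against the Riemannian measures of the geodesics. (For any invariant measure, the left side is a constant multiple of the right side, by uniqueness.) If $j=0$, then $d^\kappa_\zeta\tau$ is the Riemannian measure of $\zeta$. If $\zeta=V$, it is the measure on all $j$-geodesics, written $d^\kappa\tau$. By uniqueness, both families are \emph{equivariant}: a motion takes the measure attached to a geodesic to the measure attached to its image.

These definitions give the operators of \cite{Ru21}, as we now check.

For $\kappa=0$, those operators are
\begin{gather*}
(R_Af)(\eta+v)=\int_{\xi\subset\eta}d\xi\int_{\xi^\perp\cap\eta}f(\xi+v+y)\,dy,\\
(R_A^*\varphi)(\xi+u)=\int_{\eta\supset\xi}\varphi(\eta+u)\,d\eta,
\end{gather*}
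with invariant probability measures $d\xi$ and $d\eta$. Here (\ref{norm}) is Fubini's theorem.

For $\kappa=1$, the choice $h=1$ shows that $d^+_\zeta\tau$ has mass $\sigma_k/\sigma_j$. The Funk--Radon transforms, denoted by $R_0,R_0^*$ in \cite{Ru21}, use probability measures. They are therefore $R_S=(\sigma_j/\sigma_k)R_{X_+}$ and $R_S^*=R^*_{X_+}$.

For $\kappa=-1$, we denote the transforms (\ref{RX}) by $R_H,R_H^*$. In \cite{Ru21}, the measure on the $j$-geodesics of $\zeta\cong\Hy^k$ comes from the quotient of Haar measures on $SO_0(k,1)$ and $SO(k-j)\times SO_0(j,1)$. These are normalized so that $g\mapsto go$ takes them to the Riemannian measures of $\Hy^k$ and $\Hy^j$. The formula defining the quotient measure, applied to the function $g\mapsto h(go)$, is exactly (\ref{norm}).

Finally, take functions on the geodesics with $|\cdot|<1$, extend them by zero, apply $R_A$ and $R_A^*$, and restrict the results to $|\cdot|<1$. This defines the chord transforms $R_B,R_B^*$ of the Beltrami--Klein model. The same procedure with $R_S,R_S^*$ defines the transforms $R_\Pi,R_\Pi^*$ of the projective model.

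\section{Comparison of the Measures}\label{comp}

\subsection{Volumes on Subspaces}

A \emph{volume} on a vector space is a choice of Lebesgue measure. A basis is \emph{unit} if it spans a parallelepiped of volume $1$. The empty basis of $\{0\}$ counts as unit.

Every geodesic $\tau$ of $X_\kappa$, regarded as a vector space, has a volume $\vol_\kappa$. For $\kappa=\pm1$, the parallelepiped on a basis $(b_i)$ has volume $|\det([b_i,b_l]_\kappa)|^{1/2}$. For $\kappa=0$ and $\tau$ as in (\ref{tau}), a unit basis is formed by an orthonormal basis of $\xi$ and any vector of $\tau$ with last coordinate $1$; two such bases differ by a matrix of determinant $\pm1$. In all cases, motions take unit bases to unit bases.

\begin{lemma}\label{L1}
If $\tau$ is a finite geodesic of $X_\kappa$, $\kappa=\pm1$, then $\vol_\kappa=w_\kappa(\tau)\vol_0$ on $\tau$.
\end{lemma}

\begin{proof}
An orthonormal basis of $\xi$ followed by $u+e$ is unit for $\vol_0$. Its Gram matrix for $[\cdot,\cdot]_\kappa$ is $\operatorname{diag}(\kappa,\dots,\kappa,1+\kappa|u|^2)$.
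\end{proof}

\subsection{From Volumes to Measures}

Let $B$ be a geodesic of $X_\kappa$, and let $A\subset B$ be a geodesic or $\{0\}$. Consider the geodesics $T$ with
\[
A\subset T\subset B,\qquad \dim T/A=p,\qquad \dim B/T=q .
\]
They form an open subset of a Grassmannian of $B/A$. Its tangent space at $T$ is $\Hom(T/A,B/T)$, and an invertible linear map $g$ acts on tangent vectors by $L\mapsto gLg^{-1}$.

The volumes on $A$ and $T$ give a volume on $T/A$: a basis is unit if its lift completes a unit basis of $A$ to a unit basis of $T$. In the same way $B/T$ has a volume. Unit bases of the two quotients identify the tangent space with the $q\times p$ matrices, and we give it the Lebesgue measure in the matrix entries. The choice of unit bases does not matter, since the map $L\mapsto aLb$ has determinant $(\det a)^p(\det b)^q$.

We obtain a smooth positive density, hence a measure $m_\kappa^{A,B}$ on the set of these $T$. It is built from the volumes alone, so every $g\in G_\kappa$ takes $m_\kappa^{A,B}$ to $m_\kappa^{gA,gB}$.

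\begin{lemma}\label{L2}
Let $\kappa=\pm1$, $w=w_\kappa$, let $B$ be finite, and let $A$ be finite or zero. On the finite geodesics $T$ of $X_\kappa$ between $A$ and $B$,
\[
dm_\kappa^{A,B}(T)=\frac{w(A)^q\,w(B)^p}{w(T)^{p+q}}\;dm_0^{A,B}(T).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, passing from $\vol_0$ to $\vol_\kappa$ multiplies the volume on $T/A$ by $\alpha=w(T)/w(A)$, and the volume on $B/T$ by $\beta=w(B)/w(T)$. To keep the two bases unit, divide their first vectors by $\alpha$ and $\beta$. In the matrix of a tangent vector, this divides the $q$ entries of the first column by $\alpha$ and multiplies the $p$ entries of the first row by $\beta$. Hence the density is multiplied by $\beta^p/\alpha^q$.
\end{proof}

\subsection{The Basic Identities}

\begin{theorem}\label{main}
Let $\kappa=\pm1$, $w=w_\kappa$, $0\le j<k\le n$. On finite geodesics $\tau\subset\zeta$ of $X_\kappa$ of dimensions $j$ and $k$,
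\begin{align}
d^\kappa_\zeta\tau&=\frac{w(\zeta)^{j+1}}{w(\tau)^{k+1}}\;d^0_\zeta\tau
&&\text{for every fixed }\zeta,\label{main1}\\
d^\kappa_\tau\zeta&=\frac{w(\tau)^{n-k}}{w(\zeta)^{n-j}}\;d^0_\tau\zeta
&&\text{for every fixed }\tau.\label{main2}
\end{align}
\end{theorem}

\begin{proof}
In each geometry, uniqueness shows that $d_\zeta\tau$ is a multiple of $m^{\{0\},\zeta}$ and $d_\tau\zeta$ is a multiple of $m^{\tau,V}$. The factors do not depend on the fixed geodesic, because all these families are equivariant and the motions act transitively. Apply Lemma \ref{L2} with $(p,q)=(j+1,k-j)$ and with $(p,q)=(k-j,n-k)$. This gives (\ref{main1}) and (\ref{main2}) with additional constant factors $C$ and $C^*$ on the right. To find them, we let the fixed geodesic pass through $o$.

If $\tau$ passes through $o$, so does every $\zeta\supset\tau$, and all weights in (\ref{main2}) equal $1$. Both measures have mass $1$, so $C^*=1$.

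Let $\zeta$ pass through $o$. For $j=0$, (\ref{main1}) compares two Riemannian measures on $\zeta$. The metrics agree at $o$, so $C=1$. For $j>0$, take in (\ref{norm}) a function $h\ge0$ with $h(o)>0$, supported in the Euclidean ball $|x|<\varepsilon$. Only geodesics with $|\tau|<\varepsilon$ contribute, so all weights involved are $1+O(\varepsilon^2)$, uniformly. When we pass from $X_0$ to $X_\kappa$, the integrals $\int_\tau h$ and $\int_\zeta h$ are thus multiplied by $1+O(\varepsilon^2)$, by the case $j=0$, and the outer measure by $C(1+O(\varepsilon^2))$. Since (\ref{norm}) holds in both spaces, letting $\varepsilon\to0$ gives $C=1$.
\end{proof}

\section{The Transition Formulas}\label{trans}

From now on $0\le j<k\le n-1$. Each transition formula below is an equality of measures at a fixed geodesic. It therefore holds pointwise for all nonnegative measurable functions, the value $+\infty$ being allowed. For complex functions, one side exists in the Lebesgue sense exactly when the other does, and then they are equal. The weights are positive, so each formula can also be solved for the transform on its right side. Substituting (\ref{dict}) gives the weights in the form used in \cite{Ru21}.

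\subsection{The Beltrami--Klein Model}

\begin{theorem}[{cf. \cite[Theorems 5.2, 5.3]{Ru21}}]\label{TB}
At every geodesic of $\Hy^n$,
\begin{equation}\label{HB}
R_Hf=w_-^{j+1}R_B\big[w_-^{-k-1}f\big],\qquad
R_H^*\varphi=w_-^{n-k}R_B^*\big[w_-^{j-n}\varphi\big].
\end{equation}
Moreover,
\begin{equation}\label{dual}
\int (R_Hf)(\zeta)\,\varphi(\zeta)\,d^-\zeta=\int f(\tau)\,(R_H^*\varphi)(\tau)\,d^-\tau
\end{equation}
whenever one of the two sides is finite for $|f|$ and $|\varphi|$.
\end{theorem}

\begin{proof}
The formulas (\ref{HB}) are (\ref{main1}) and (\ref{main2}) with $\kappa=-1$.

For (\ref{dual}), it suffices to show that $d^-_\zeta\tau\,d^-\zeta=d^-_\tau\zeta\,d^-\tau$ as measures on pairs $\tau\subset\zeta$. The Euclidean version of this equality is Fubini's theorem for $\xi^\perp=\eta^\perp\oplus(\xi^\perp\cap\eta)$. Indeed, both Euclidean measures assign to a function $F\ge0$ the mean of $\int_{\xi^\perp}F(\xi+u,\eta+u)\,du$ over all rotations of the pair $\xi\subset\eta$. Next, (\ref{main1}) with $V$ as the fixed geodesic reads
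\begin{equation}\label{amb}
d^-\tau=w_-(\tau)^{-n-1}\,d^0\tau,\qquad d^-\zeta=w_-(\zeta)^{-n-1}\,d^0\zeta .
\end{equation}
By (\ref{main1}), (\ref{main2}), and (\ref{amb}), both hyperbolic measures are obtained from the Euclidean one by restricting to $|\tau|<1$ and multiplying by $w_-(\zeta)^{j-n}w_-(\tau)^{-k-1}$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.3]{Ru21}, the second formula in (\ref{HB}) is taken as the definition of $R_H^*$ and justified by (\ref{dual}). Theorem \ref{TB} shows directly that this operator is the invariant mean over $\zeta\supset\tau$ at every $\tau$. The polar decomposition from which that paper starts \cite[Lemma 4.3]{Ru21} is now a corollary: putting $|u|=\tanh r$ in $d^-\tau=(1-|u|^2)^{-(n+1)/2}d\xi\,du$ gives the radial part $\sigma_{n-j-1}(\sinh r)^{n-j-1}(\cosh r)^j\,dr$.
\end{remark}

\subsection{The Elliptic Case and the Projective Model}

\begin{theorem}[{cf. \cite[Proposition 3.2, Theorem 6.4]{Ru21}}]\label{TS}
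At every finite geodesic,
\begin{equation}\label{AS}
R_Af=\frac{\sigma_k}{\sigma_j}\,w_+^{-j-1}R_S\big[w_+^{k+1}f\big],\qquad
R_A^*\varphi=w_+^{k-n}R_S^*\big[w_+^{n-j}\varphi\big].
\end{equation}
At every geodesic of $\Hy^n$, with $\omega=w_-/w_+$,
\begin{equation}\label{HP}
R_Hf=\frac{\sigma_k}{\sigma_j}\,\omega^{j+1}R_\Pi\big[\omega^{-k-1}f\big],\qquad
R_H^*\varphi=\omega^{n-k}R_\Pi^*\big[\omega^{j-n}\varphi\big].
\end{equation}
\end{theorem}

\begin{proof}
If $\tau$ is finite, so is every $\zeta\supset\tau$. If $\zeta$ is finite, the non-finite $\tau\subset\zeta$ lie in the hyperplane $\zeta\cap\R^n$ of $\zeta$. They form a submanifold of lower dimension, hence a null set for $d^+_\zeta\tau$. So (\ref{AS}) is Theorem \ref{main} with $\kappa=1$. Applied to functions extended by zero, it expresses $R_B,R_B^*$ through $R_\Pi,R_\Pi^*$. Inserting the result in (\ref{HB}) gives (\ref{HP}).
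\end{proof}

\subsection{The Kelvin-Type Map}

Let $\tau$ be as in (\ref{tau}), with $u\ne0$. Its orthogonal complement $\tau^\perp$ in the Euclidean space $V$ corresponds to the plane
\[
\{x\in\R^n:\ x\perp\xi,\ x\cdot u=-1\}=(\xi\oplus\R u)^\perp-u/|u|^2 .
\]
Thus $\tau\mapsto\tau^\perp$ is the Kelvin-type map $\varkappa$ of \cite{Ru04,Ru21}. It satisfies
\begin{equation}\label{perp}
|\tau^\perp|=1/|\tau|,\qquad w_+(\tau^\perp)=w_+(\tau)/|\tau| .
\end{equation}

\begin{theorem}[{cf. \cite[Proposition 2.15]{Ru21}}]
Let $c=\sigma_{n-k-1}/\sigma_{n-j-1}$. For every $j$-plane $\tau$ with $|\tau|>0$,
\begin{equation}\label{Kel}
(R_A^*\varphi)(\tau)=c\,|\tau|^{k-n}\int_{\rho\subset\tau^\perp}|\rho|^{j-n}\,\varphi(\rho^\perp)\,d^0_{\tau^\perp}\rho ,
\end{equation}
where the integral is the Euclidean Radon transform from $(n-k-1)$-planes to $(n-j-1)$-planes.
\end{theorem}

\begin{proof}
The map $\zeta\mapsto\rho=\zeta^\perp$ commutes with $O(n+1)$. It therefore takes $d^+_\tau\zeta$ to the invariant probability measure on the geodesics $\rho\subset\tau^\perp$, which is $c\,d^+_{\tau^\perp}\rho$. Discard the null set of non-finite $\rho$. Applying (\ref{main2}) to the first measure and (\ref{main1}) to the second, we get
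\[
\frac{w_+(\tau)^{n-k}}{w_+(\rho^\perp)^{n-j}}\;d^0_\tau\zeta
=c\,\frac{w_+(\tau^\perp)^{n-k}}{w_+(\rho)^{n-j}}\;d^0_{\tau^\perp}\rho .
\]
Since $|\rho|\ge|\tau^\perp|>0$, we may use (\ref{perp}) for both $\tau$ and $\rho$. This yields $d^0_\tau\zeta=c\,|\tau|^{k-n}|\rho|^{j-n}\,d^0_{\tau^\perp}\rho$.
\end{proof}

\section{Conclusion}

All the transition formulas come from Lemma \ref{L2}. The direct transform is the case $A=\{0\}$, the dual transform is the case $B=V$, and the Kelvin-type map interchanges the two. The applications of the formulas in \cite{Ru21} to existence, injectivity, and support theorems are not reproved here, and our argument does not address the conjectures stated there.

\end{document}
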